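\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\textbf{Discontinuity of Choptuik Scaling in Painlev\'e-Gullstrand Coordinates in All Dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the radius of the first apparent horizon in spherical collapse of a massless scalar field in any dimension $D\geq4$. Simulations in Painlev\'e-Gullstrand (PG) coordinates have found cusps in its scaling law for $4\le D\le 8$. We show that the first horizon carries a sign which cannot change unless the radius jumps. Without any assumption about critical behaviour, we prove for a class of two-parameter families of smooth data that discontinuities of the radius accumulate at the threshold of collapse. Under the echoing hypothesis from which the scaling law is derived, we prove that its periodic function cannot be continuous: every period contains a discontinuity whose size is bounded below. The second result holds in every dimension and for any spacelike slicing that satisfies the hypothesis.
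\end{abstract}

\section{Introduction}

At the threshold of black hole formation, smooth initial data produce arbitrarily large curvature and so test the limits of classical general relativity. The problem can be posed in any number of spacetime dimensions. Comparing dimensions helps to separate the general features of collapse from those that are special to four.

Choptuik \cite{Choptuik} discovered that spherical collapse of a massless scalar field near this threshold is governed by a universal solution, which repeats itself on scales shrinking by a factor $e^{\Delta}$ (see \cite{Review} for a review). Let $A$ parametrize a family of data that collapse for $A>A_*$. As $A\to A_*$, the areal radius $r_f$ of the first apparent horizon behaves as
\be
\ln r_f\simeq\gamma x+f(x),\qquad x=\ln(A-A_*),
\label{scaling}
\ee
where $\gamma$ is the critical exponent and $f$ has period $T=\Delta/2\gamma$ \cite{Gundlach,HodPiran}. The constants $\gamma$ and $\Delta$ were computed in higher dimensions in \cite{Bland,Sorkin}. Recent constructions of the critical solution give both of them for $3.05\le D\le5.5$ \cite{EEGJ}, and $\Delta$ up to $D=200$ \cite{EEG}.

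Much less is known about $f$, which is often fitted by a sine wave. In PG coordinates, Ziprick and Kunstatter \cite{ZK} instead found large cusps in four dimensions. Taves and Kunstatter \cite{TK} asked whether this was an accident of the slicing and the dimension, and found cusps numerically up to $D=8$.

The work closest to ours is also numerical. Ikeda and Yoo \cite{IY} observed discontinuities in the horizon mass for a scalar field with a potential, in four dimensions and maximal slicing. They traced these to a competition between two trapped regions. They also noticed that, in subcritical evolutions, the sign of the peak central momentum alternates in step with the fine structure. Gundlach, Baumgarte and Hilditch \cite{GBH} found one large discontinuity per period on null slices, using compactness $0.99$ as the criterion for collapse. A related jump occurs in $2+1$ dimensions \cite{JGC}. Thus it is known how the first horizon can jump. To our knowledge it has not been shown that it must, in any dimension.

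The purpose of this paper is to show that it must. At a first horizon the amplitude of the ingoing scalar wave, suitably normalized, is exactly $+1$ or $-1$. This sign is constant as long as the horizon moves continuously with the data, but it is reversed by the symmetry $\psi\to-\psi$ of the field equations. We draw two conclusions, both for every $D\ge4$. Theorem \ref{thm1} is unconditional and produces discontinuities of $r_f$ arbitrarily close to the threshold. Theorem \ref{thm2} assumes the echoing that underlies Eq.~(\ref{scaling}) and shows that $f$ has a discontinuity in every period. In particular, $f$ cannot be a continuous curve with cusps.

Section 2 derives the equations we need and defines the PG slicing. Section 3 establishes continuous dependence on the data and then proves the results. Section 4 gives our conclusions.

\section{Equations of Motion}

We set $8\pi G=1$ and $n=D-2\geq2$. The action and field equations are
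\be
S=\frac12\int d^Dx\sqrt{-g}\,\big(R-|\nabla\psi|^2\big),\qquad
R_{\mu\nu}=\partial_\mu\psi\,\partial_\nu\psi,\qquad \nabla^2\psi=0 .
\ee
If $(g,\psi)$ is a solution, so is its reflection $(g,-\psi)$.

\subsection{Spherical Reduction}

Write $ds^2=g_{ab}dx^adx^b+r^2d\Omega_n^2$ and define
\be
\mu=1-|\nabla r|^2,\qquad m=r^{n-1}\mu .
\ee
Here $m$ is proportional to the Misner-Sharp mass and $\mu$ is the compactness. Both vanish at a regular centre, and $\mu=1$ at an apparent horizon. The angular Einstein equation and the trace-free part of the $ab$ equations combine to give
\be
\nabla_a\nabla_b r=\frac{(n-1)\mu}{2r}\,g_{ab}
-\frac rn\Big(\partial_a\psi\,\partial_b\psi-\frac12g_{ab}|\nabla\psi|^2\Big).
\label{hess}
\ee

We consider solutions in which $r$ decreases along future ingoing null rays. By the Raychaudhuri equation, this persists if it holds initially. Let $N$ and $L$ be the future ingoing and outgoing null vectors, normalized by $Nr=-1$ and $g(L,N)=-2$. Then $Lr=1-\mu$ and $\nabla r=\frac12[L-(1-\mu)N]$. Put
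\be
\alpha=\frac{r\,L\psi}{\sqrt{n(n-1)}},\qquad \beta=\frac{r\,N\psi}{\sqrt{n(n-1)}} .
\ee
Inserting Eq.~(\ref{hess}) into $\partial_a\mu=-2\nabla^br\,\nabla_a\nabla_br$ yields
\be
r\,L\mu=(n-1)\big[\alpha^2-\mu(1-\mu)\big],\qquad
r\,N\mu=(n-1)\big[\mu-(1-\mu)\beta^2\big],
\label{mu}
\ee
or equivalently
\be
Lm=(n-1)r^{n-2}\alpha^2,\qquad Nm=-(n-1)r^{n-2}(1-\mu)\beta^2 .
\label{mass}
\ee

\subsection{Gauge Fixing}

For any spacelike slicing, the future unit normal $U$ and the outward unit tangent $e$ have the form
\be
U=\frac12\Big(\frac Lc+cN\Big),\qquad e=\frac12\Big(\frac Lc-cN\Big),\qquad c>0 .
\label{frame}
\ee
Since $er>0$ wherever $\mu\le1$, the radius is a good coordinate on each slice up to horizon formation. With $\Pi=U\psi$ and $\Phi=e\psi$, our basic variable is
\be
\Theta=\frac{r\,(\Pi+\Phi)}{\sqrt{n(n-1)}}=\frac{\alpha}{c}.
\label{Theta}
\ee
It is invariant under a rescaling of lengths and odd under reflection.

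The PG slicing is the choice $c=1+w$, where $w=\sqrt\mu$. It gives $er=1$, $Ur=-w$ and
\be
ds^2=-\sigma^2dt^2+(dr+\sigma w\,dt)^2+r^2d\Omega_n^2 ,
\ee
with $\sigma$ the lapse. Eq.~(\ref{mu}) then implies the mass constraint used in \cite{ZK,TK},
\be
r\partial_r\mu+(n-1)\mu=\frac{r^2}{n}\big(\Pi^2+\Phi^2+2w\,\Pi\,\Phi\big).
\label{constraint}
\ee

Because $w$ need not be smooth where $\mu=0$, we define the slices geometrically. The slice $\Sigma_t$ is the integral curve of $e$ that leaves the centre at proper time $t$. To see that it is unique, suppose $m\geq0$ on the initial slice. The first of Eqs.~(\ref{mass}) gives $\mu\ge0$ to its future. The second gives $\mu\geq0$ just to its past, near any zero of $\mu$. A smooth non-negative function obeys $|\partial\mu|^2\le C\mu$ locally \cite{Glaeser}, so $w$ and $e$ are locally Lipschitz. The slices are therefore unique, do not cross, and depend continuously on $t$.

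\section{Methodology and Results}

\subsection{Analytical Details}

The \emph{formation slice} $t=t_f$ is the first slice on which $\mu$ reaches $1$. Its points with $\mu=1$ are the \emph{first horizons}, and $r_f$ is the radius of the outermost one. We call a family of solutions \emph{continuous} if $r_f$ is locally bounded and if $\mu$ and $\Theta$, evaluated on the formation slice, are jointly continuous in $r$ and the parameters. We now verify this property in PG slicing for a class of smooth data.

As in \cite{TK}, we take $\Pi=0$ initially. The initial profile $\Phi=\partial_r\psi$ ranges over a two-dimensional vector space $V$ of smooth functions with compact support in $[r_1,r_2)$, where $r_1>0$. We require that for small $y=r-r_1>0$ each non-zero element has the form
\be
\Phi=e^{-1/y}P(y),\qquad P \text{ a non-zero polynomial}.
\label{edge}
\ee
The profiles are otherwise arbitrary. Eq.~(\ref{constraint}) gives
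\be
\mu(0,r)=\frac{1}{n\,r^{n-1}}\int_0^r z^n\Phi(z)^2\,dz .
\ee
The flat metric, together with the extrinsic curvature whose radial and angular eigenvalues are $-\partial_rw$ and $-w/r$, then solves the Einstein constraints. The formula $\|\Phi\|^2=\max_r\mu(0,r)$ defines a norm on $V$. We work in the disc ${\cal D}=\{\|\Phi\|\le1\}$.

The only role of Eq.~(\ref{edge}) is to make these data smooth at $r_1$. For $P$ in a compact set of non-zero polynomials of degree at most $d$, and for small $y$,
\be
m\geq C^{-1}e^{-2/y}y^{4d+2},\qquad |\partial_r^{\,j}m|\le C_j\,e^{-2/y}y^{-2j}.
\ee
The upper bounds follow by differentiation. For the lower bound, keep only the interval $[y-y^2,y]$ in the integral. There the exponential is at least $e^{-4}e^{-2/y}$, and $\int P^2\geq C^{-1}y^{4d+2}$ by the equivalence of norms on polynomials. Each derivative of $w$ is consequently bounded by $e^{-1/y}$ times a power of $1/y$. So the data are smooth and depend continuously in $C^\infty$ on $\Phi\neq0$.

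Outside the outgoing null ray from $(t,r)=(0,r_2)$, the maximal development is a Schwarzschild-Tangherlini exterior with $\mu<1$. A slice that reaches this ray continues to $r=\infty$, and we call it complete. We say that $\Phi$ \emph{collapses} if it has a formation slice with $t_f\geq0$ and all slices with $0\le t\le t_f$ are complete. Let ${\cal C}\subset{\cal D}$ be the set of collapsing data. It is symmetric under $\Phi\to-\Phi$, it contains the circle $\|\Phi\|=1$, where $t_f=0$, and it does not contain $0$.

\begin{proposition}\label{prop}
The set ${\cal C}$ is open in ${\cal D}$, the time $t_f$ is continuous on ${\cal C}$, and the solutions with data in ${\cal C}$ form a continuous family.
\end{proposition}

\begin{proof}
Fix $\Phi_0\in{\cal C}$. For some $\epsilon>0$ and $R$, all its slices with $0\le t\le t_f+\epsilon$ are complete and lie in the interior of the vacuum region at $r=R$. Their parts with $r\le R$ sweep out a compact set.

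We use Cauchy stability \cite[\S7.6]{HE}, \cite{Ringstrom}: when smooth data converge, the solutions converge with their derivatives on each compact subset of the limiting development. Thus $e$ converges uniformly near our compact set as $\Phi\to\Phi_0$. The limiting field is Lipschitz, so its integral curves converge too. Hence $\mu$ and $\Theta$ converge uniformly as functions of $(t,r)\in[0,t_f+\epsilon]\times[0,R]$. For nearby data we also have $\mu<1$ at $r\geq R$.

Let $0<\eta<\epsilon$. For $\Phi_0$, the maximum of $\mu$ over $t\le t_f-\eta$ is less than $1$. At a first horizon Eq.~(\ref{mu}) gives $N\mu=(n-1)/r>0$, and $N$ points to later slices. So $\mu>1$ at some point with $t_f<t<t_f+\eta$. Both strict inequalities persist for nearby data. These data therefore collapse, with $r_f<R$ and with a formation time within $\eta$ of $t_f$. All three claims follow.
\end{proof}

\subsection{Results}

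We begin with two lemmas that hold in any spacelike slicing. The first is a special case of the known relation between the flux and the slope of a marginally trapped tube \cite{Booth}.

\begin{lemma}\label{unit}
At a first horizon, $\Theta=\pm1$.
\end{lemma}

\begin{proof}
Where $\mu=1$, Eqs.~(\ref{mu}), (\ref{frame}) and (\ref{Theta}) give
\be
2r\,e\mu=(n-1)\,c\,(\Theta^2-1),\qquad 2r\,U\mu=(n-1)\,c\,(\Theta^2+1).
\label{athorizon}
\ee
A first horizon is a maximum of $\mu$ on its slice, so $e\mu=0$.
\end{proof}

Let $s$ denote the sign of $\Theta$ at $r_f$. Reflection preserves $r_f$ and reverses $s$. The same is true of any rule for choosing among simultaneous horizons that depends only on the metric, so our choice of the outermost one is immaterial.

\begin{lemma}\label{jump}
Suppose that in a continuous family $s$ is discontinuous at the parameter value $p_0$. Then the solution $p_0$ has first horizons of opposite sign at $r_f(p_0)$ and at some $r'<r_f(p_0)$, and $r_f(p_j)\to r'$ along a sequence $p_j\to p_0$. In particular, $r_f$ is discontinuous at $p_0$.
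\end{lemma}

\begin{proof}
Choose $p_j\to p_0$ with $s(p_j)=-s(p_0)$. Since $r_f$ is locally bounded, a subsequence of $r_f(p_j)$ converges to some $r'$. By continuity and Lemma \ref{unit}, the formation slice of $p_0$ has $\mu=1$ and $\Theta=-s(p_0)$ at $r'$. This is a first horizon different from the outermost one.
\end{proof}

It follows that $r_f$ is discontinuous somewhere on every continuous path from a collapsing solution to its reflection.

A true cusp, by contrast, requires a degeneracy. Suppose that $r_f$ is continuous at $p_0$ and that the solution and its slices depend smoothly on $p$ near the horizon. The equations $\mu=1$, $\partial_r\mu=0$ for $(t_f,r_f)$ have Jacobian $\partial_t\mu\,\partial_r^2\mu$, and $\partial_t\mu>0$ by Eq.~(\ref{athorizon}). By the implicit function theorem, $r_f$ is smooth near $p_0$ unless $\partial_r^2\mu$ also vanishes.

We now return to the PG data of Section 3.1. Let ${\cal J}\subset{\cal C}$ be the set where $s$ is discontinuous. By Proposition \ref{prop} and Lemma \ref{jump}, at each point of ${\cal J}$ two horizons form simultaneously and $r_f$ is discontinuous. Let ${\cal K}={\cal D}\setminus{\cal C}$ be the set of data whose PG evolution does not reach a horizon in the above sense. Let ${\cal K}_0$ be the connected component of ${\cal K}$ that contains flat space. We call its boundary the threshold of collapse.

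\begin{theorem}\label{thm1}
For every $D\geq4$ and every space $V$ as above, ${\cal J}\cup{\cal K}$ contains a connected set joining flat space to the circle $\|\Phi\|=1$. Moreover, ${\cal J}$ has points arbitrarily close to the threshold of collapse.
\end{theorem}

\begin{proof}
We use two standard facts. First, each neighbourhood of a component of a compact metric space contains a set that is both open and closed and contains that component \cite[\S6.1]{Engelking}. Second, if $G\subset\mathbb R^2$ is a bounded, open, symmetric neighbourhood of $0$, every continuous odd function $\partial G\to\mathbb R$ has a zero. This is the Borsuk-Ulam theorem \cite[\S4]{Deimling}.

The set ${\cal C}\setminus{\cal J}$, on which $s$ is locally constant, is open in ${\cal D}$. Hence $X={\cal J}\cup{\cal K}$ is compact. It is also symmetric. Let $Y$ be its component containing $0$, and suppose that $Y$ misses the circle.

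Then there is a set $X'\supset Y$, open and closed in $X$, that misses the circle. Intersecting it with $-X'$, we may take it to be symmetric. Let $G$ be its $\epsilon$-neighbourhood in $V$. For small $\epsilon$, the closure of $G$ lies in the interior of ${\cal D}$ and misses $X\setminus X'$. Thus $\partial G\subset{\cal C}\setminus{\cal J}$. So $s$ is a continuous odd function on $\partial G$ without zeros, which is impossible. Therefore $Y$ meets the circle.

Now suppose that some open neighbourhood $O$ of ${\cal K}_0$ misses ${\cal J}$. Choose ${\cal K}'$, open and closed in ${\cal K}$, with ${\cal K}_0\subset{\cal K}'\subset O$. Since $O\cap X=O\cap{\cal K}$, the set ${\cal K}'$ is also open and closed in $X$. Hence $Y\subset{\cal K}'$. This is impossible, because ${\cal K}$ misses the circle. So ${\cal J}$ accumulates on ${\cal K}_0$, and necessarily on its boundary.
\end{proof}

Theorem \ref{thm1} makes no use of a critical solution. To obtain a statement about $f$ we need the echoing behind Eq.~(\ref{scaling}), which we first recall \cite{Gundlach,HodPiran}. In scale-invariant variables and logarithmic time $\tau$, a near-critical solution passes through a stage
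\be
Z\simeq Z_*(\tau)+C\,e^{x+\tau/\gamma}Z_1(\tau),
\label{linear}
\ee
where $Z_*$ is the critical solution and $Z_1$ is the profile of its growing mode. Advancing $\tau$ by $\Delta/2$ reproduces both, on a scale smaller by $e^{-\Delta/2}$ and with $\psi$ reversed. For $Z_*$ this symmetry is proved in four dimensions \cite{RT}, and it is a property of the numerical solutions up to $D=200$ \cite{EEG}.

Lowering $x$ by $T=\Delta/2\gamma$ compensates for this advance in Eq.~(\ref{linear}). Up to decaying modes, the solution with parameter $x-T$ is therefore a \emph{reflected} copy of the solution with parameter $x$, scaled by $e^{-\gamma T}$. This is why the period of $f$ is $\Delta/2\gamma$ and not $\Delta/\gamma$.

The preceding argument is not a proof, so we take what we need from it as a hypothesis. Define
\be
F(x)=\ln r_f-\gamma x,\qquad \Theta_x(\rho)=\Theta\big(t_f,\rho\,e^{\gamma x}\big).
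\ee
Our assumptions are the following.
\begin{itemize}
\item[(E1)] For all sufficiently negative $x$ the solutions form a continuous family, and $e^{F(x)}$ stays in a compact interval $I\subset(0,\infty)$.
\item[(E2)] As the integer $k\to\infty$, the function $(-1)^k\Theta_{x-kT}(\rho)$ converges to a limit $\bar\Theta(x,\rho)$, uniformly for $\rho\in I$ and $x$ in bounded sets.
\end{itemize}
Let ${\cal S}$ be the set of phases at which the scaling law holds, that is, at which
\be
f(x)=\lim_{k\to\infty}F(x-kT)
\ee
exists. We say that $F$ has a discontinuity of size at least $\delta$ at $x$ if $\limsup_{x'\to x}|F(x')-F(x)|\ge\delta$.

\begin{theorem}\label{thm2}
Let $D\geq4$, and assume (E1) and (E2) for the PG slicing or any other spacelike slicing. Then there is a $\delta>0$ with the following properties.
\begin{itemize}
\item[(a)] If $x\in{\cal S}$, then for all large $k$ the function $F$ has a discontinuity of size at least $\delta$ in $[x-kT,\,x+T-kT]$. Two horizons of opposite sign form simultaneously there.
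\item[(b)] If ${\cal S}$ is dense, every closed interval of length $T$ contains a phase $x_c$ at which $f$ has two limit points differing by at least $\delta$. The function $F$ has discontinuities of size at least $\delta$ at points $x_c-kT+o(1)$.
\item[(c)] If $f$ is defined and continuous except at finitely many phases per period, the sign of the horizon reverses at an odd number of them.
\end{itemize}
If $\bar\Theta$ has Lipschitz constant $\Lambda$ as a function of $\ln\rho$, any $\delta<2/\Lambda$ may be used.
\end{theorem}

\begin{proof}
The function $\bar\Theta$ is continuous, being a locally uniform limit of continuous functions. Shifting $k$ by one in (E2) gives
\be
\bar\Theta(x+T,\rho)=-\bar\Theta(x,\rho).
\label{anti}
\ee
It is therefore uniformly continuous on $\mathbb R\times I$, and we can choose $\delta>0$ such that
\be
\sup\Big\{|\bar\Theta(x,\rho)-\bar\Theta(x,\rho')|\;:\;x\in\mathbb R,\ \rho,\rho'\in I,\ |\ln(\rho/\rho')|\le\delta\Big\}<2 .
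\label{delta}
\ee
In the Lipschitz case any $\delta<2/\Lambda$ has this property. By (E2), the same strict bound holds for $\Theta_x$ once $x$ is sufficiently negative. Two first horizons of opposite sign, with rescaled radii in $I$, then differ by more than $\delta$ in $\ln r$.

For $x\in{\cal S}$, uniform convergence gives
\be
(-1)^k\,\Theta_{x-kT}\big(e^{F(x-kT)}\big)\longrightarrow\bar\Theta\big(x,e^{f(x)}\big).
\ee
By Lemma \ref{unit} the limit has modulus one. Call its sign $\bar s(x)$. Since $f$ is periodic, Eq.~(\ref{anti}) gives
\be
\bar s(x+T)=-\bar s(x),\qquad\text{and}\qquad s(x-kT)=(-1)^k\bar s(x)\ \text{ for large }k .
\label{signs}
\ee

Let $x_1,x_2\in{\cal S}$ have opposite values of $\bar s$. For large $k$, the sign $s$ takes opposite values at $x_1-kT$ and $x_2-kT$, so it is discontinuous somewhere between them. Lemma \ref{jump} provides two first horizons of opposite sign there. Both rescaled radii lie in $I$, since one is a value of $e^F$ and the other is a limit of such values. Hence $F$ has a discontinuity of size at least $\delta$ between $x_1-kT$ and $x_2-kT$. Taking $x_2=x_1+T$ proves (a).

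For (b), let ${\cal S}_\pm$ be the closures of the sets $\{\bar s=\pm1\}$. They cover $\mathbb R$, and translation by $T$ exchanges them. A closed interval of length $T$ therefore meets both. Being connected, it contains a point $x_c\in{\cal S}_+\cap{\cal S}_-$. Approach $x_c$ through phases with $\bar s=+1$ and through phases with $\bar s=-1$. Along subsequences, $f$ has limits $f_+$ and $f_-$ with $\bar\Theta(x_c,e^{f_\pm})=\pm1$. Eq.~(\ref{delta}) gives $|f_+-f_-|>\delta$. The last claim of (b) follows from the previous paragraph, on taking $x_1$ and $x_2$ arbitrarily close to $x_c$.

For (c), $\bar s(x)=\bar\Theta(x,e^{f(x)})$ is constant on each interval where $f$ is continuous. By Eq.~(\ref{signs}) it changes an odd number of times over a period.
\end{proof}

The mass at formation is proportional to $r_f^{D-3}$, so at each of these discontinuities it changes by a factor of at least $e^{(D-3)\delta}$. Part (b) shows that they recur with asymptotic spacing $T$. The values of $\Delta$ and $\gamma$ in \cite{EEGJ} give $T=4.607$ for $D=4$ and $T=3.898$ for $D=5$. The cusps in \cite{TK} occur once per period, with spacings $4.4\pm0.3$ and $3.9\pm0.8$ when the amplitude is varied. It is natural to identify them with our discontinuities, although the theorem does not say where in the period these lie.

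Finally, we consider codes that use Schwarzschild or outgoing null slices and stop when $\mu$ first reaches some value $\mu_0<1$. Define $t_f$ and $r_f$ by this criterion, with $t_f$ later than the initial time. At a point where $\mu_0$ is first reached, the past outgoing null ray lies on the same or earlier slices, where $\mu\le\mu_0$. Hence $L\mu\geq0$, and Eq.~(\ref{mu}) gives
\be
\alpha^2\geq\mu_0(1-\mu_0)>0 .
\ee
The proofs of Lemma \ref{jump} and Theorem \ref{thm2} need only that $|\Theta|\geq1$ at the selected points. They therefore apply with $\Theta$ replaced by $\alpha/\sqrt{\mu_0(1-\mu_0)}$, provided (E1) and (E2) hold for this criterion. Continuity of $t_f$ is no longer automatic, but the argument of Proposition \ref{prop} gives it whenever $N\mu>0$, that is, $(1-\mu_0)\beta^2<\mu_0$.

This accounts for the discontinuities seen on null slices in \cite{GBH}. The argument says nothing about the final black hole mass, which is not defined by a first point, and it gives no lower bound on $\delta$ that is uniform as $\mu_0\to1$. It is therefore compatible with the smooth curves found for estimates of that mass.

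\section{Conclusion}

We have shown that the first apparent horizon in spherical scalar collapse carries a sign, and that this sign can change only through a jump in the radius. For two-parameter families of smooth PG data, the reflection symmetry alone forces such jumps arbitrarily close to the threshold of collapse. Under the standard echoing hypothesis, it forces a jump of finite size in every period of the scaling law.

This answers the question raised in \cite{TK}. The loss of smoothness is not tied to PG coordinates or to a range of dimensions, and it is stronger than a cusp. It has the same origin as the factor $2$ in $T=\Delta/2\gamma$.

We have not proved (E1) and (E2), which are open problems like the scaling law itself. Nor have we determined the size of the jumps, shown that there is only one per period, or obtained new values of $\gamma$ and $\Delta$. The predictions can be tested with existing codes. In any dimension, $8\pi G\,r^2(\Pi+\Phi)^2$ must equal $(D-2)(D-3)$ at the first horizon, and the sign of $\Pi+\Phi$ there must alternate from one period to the next. A bisection on this sign would locate a jump and measure its size.

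\begin{thebibliography}{99}
\bibitem{Choptuik} M.~W.~Choptuik, Phys. Rev. Lett. \textbf{70}, 9 (1993).
\bibitem{Review} C.~Gundlach, D.~Hilditch and J.~M.~Mart\'in-Garc\'ia, arXiv:2507.07636.
\bibitem{Gundlach} C.~Gundlach, Phys. Rev. D \textbf{55}, 695 (1997).
\bibitem{HodPiran} S.~Hod and T.~Piran, Phys. Rev. D \textbf{55}, R440 (1997).
\bibitem{Bland} J.~Bland, B.~Preston, M.~Becker, G.~Kunstatter and V.~Husain, Class. Quantum Grav. \textbf{22}, 5355 (2005).
\bibitem{Sorkin} E.~Sorkin and Y.~Oren, Phys. Rev. D \textbf{71}, 124005 (2005).
\bibitem{EEGJ} C.~Ecker, F.~Ecker, D.~Grumiller and T.~Jechtl, SciPost Phys. \textbf{20}, 176 (2026), arXiv:2602.10185.
\bibitem{EEG} C.~Ecker, F.~Ecker and D.~Grumiller, arXiv:2611.07007.
\bibitem{ZK} J.~Ziprick and G.~Kunstatter, arXiv:0812.0993.
\bibitem{TK} T.~Taves and G.~Kunstatter, arXiv:1105.0878.
\bibitem{IY} T.~Ikeda and C.-M.~Yoo, arXiv:1610.07280.
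\bibitem{GBH} C.~Gundlach, T.~W.~Baumgarte and D.~Hilditch, arXiv:2404.15839.
\bibitem{JGC} J.~Ja\l mu\.zna, C.~Gundlach and T.~Chmaj, arXiv:1510.02592.
\bibitem{Glaeser} G.~Glaeser, Ann. Inst. Fourier \textbf{13}, 203 (1963).
\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, \emph{The Large Scale Structure of Space-Time} (Cambridge University Press, 1973).
\bibitem{Ringstrom} H.~Ringstr\"om, \emph{The Cauchy Problem in General Relativity} (European Mathematical Society, 2009).
\bibitem{Booth} I.~Booth, L.~Brits, J.~A.~Gonzalez and C.~Van Den Broeck, Class. Quantum Grav. \textbf{23}, 413 (2006), arXiv:gr-qc/0506119.
\bibitem{Engelking} R.~Engelking, \emph{General Topology} (Heldermann, 1989).
\bibitem{Deimling} K.~Deimling, \emph{Nonlinear Functional Analysis} (Springer, 1985).
\bibitem{RT} M.~Reiterer and E.~Trubowitz, Commun. Math. Phys. \textbf{368}, 143 (2019).
\end{thebibliography}

\end{document}
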